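# Leader-following consensus of nonlinear multi-agent systems from asynchronously sampled outputs, with a network-independent sampling bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study leader-following consensus for disturbed agents in Lipschitz triangular form that exchange only noisy outputs, at aperiodic and asynchronous instants. Ménard, Ajwad, Moulay, Coirault and Defoort solved this problem under a bound on the sampling periods that shrinks at least as fast as $N^{-9/2}$ with the number $N$ of followers. We remove the dependence on the network. For agents with $q$ blocks and Lipschitz constant $L$, sampling periods of order $1/\max(L,L^{1/q})$ suffice on every directed graph rooted at the leader. If a bound on the perturbations is known, a single protocol achieves this with no knowledge of the graph or of its size. For $q\ge2$ and vector outputs, no protocol can improve this sampling bound by more than a factor depending on $q$. For $L\ge1$, we also determine how the best achievable disturbance gain grows with the distance to the leader, up to a constant in the exponent.

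## 1. Introduction

In a leader-following multi-agent system (MAS), each agent must reproduce the motion of a leader that only a few agents observe. In practice, an agent often receives just a part of the state of its neighbors, corrupted by noise and at irregular instants. A basic question is how often these data must be sent, and whether a larger network must send them more often.

Several answers are available for sampled outputs. Double integrators are treated in [2], and Lipschitz agents on undirected graphs in [3]. The closest work is that of Ménard, Ajwad, Moulay, Coirault and Defoort [1], which covers triangular Lipschitz agents, directed graphs, asynchronous sampling, noise and disturbances. Their Theorem 1 requires the bound $\tau_M$ on the sampling periods to satisfy at least
$$\tau_M<\frac{1}{\ell\,\mu^3(N+1)^{9/2}},\qquad \ell=\max(L,L^{1/q}),\tag{1}$$
where $\mu\ge1$ depends on the graph (see Remark 2). More recently, Li, Ding, Liu and Hua [4] have treated time delays and event-triggered inputs under asynchronous sampling.

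Designs that do not depend on the graph exist for linear systems with richer communication. The scale-free adaptive protocols of [5] communicate continuously. The distributed observers of [6,7] exchange state estimates, together with tree-building messages or freshness indices. For unstable linear agents on switching graphs, the recent condition of [8] again involves the graph. We know of no network-independent sampling bound in the setting of [1].

This paper keeps the model and the transmitted data of [1], and changes the protocol. It has three results.

1. For any averaging weights, the graph enters the convergence condition only through the spectral radius of the weight matrix (Theorem 1). Equal weights replace the factor $\mu^3(N+1)^{9/2}$ in (1) by $\mu$. Shortest-path weights remove it (Corollary 1).
2. Given a bound on the perturbations, the agents can find suitable weights from the noisy outputs alone, with no knowledge of the network (Theorem 2).
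3. Lower bounds valid for all protocols show that the sampling bound and the growth of the error with distance have the right order (Theorem 3).

These comparisons hold up to constants depending only on $q$, which we have not optimized.

Several ingredients are borrowed. Running one estimator per neighbor is the architecture of [1,2]. Fitting a model trajectory to the last samples is the idea of Moraal and Grizzle [9], and solvability of such multipoint problems on short intervals goes back to de la Vallée Poussin [10]. The reduction to first-order consensus through a Hurwitz combination of the states appears in [11], and maximum-norm arguments for delayed neighbor data in [12]. Weights along a tree are used in [6]. Theorem 2 combines flooding [13] with signalling through the control [14], and Theorem 3(a) uses pathological sampling [15]. The main new step is estimate (9). It shows that interpolation passes on a neighbor's tracking error with gain close to one, although the input of that neighbor is unknown.

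Section 2 gives notation and an interpolation lemma, and Section 3 describes the model. The protocol and all theorems are in Section 4. Section 5 works out two networks, and Section 6 concludes.

## 2. Preliminaries

The Euclidean norm is $\|\cdot\|$, the spectral radius is $\rho(\cdot)$, and $\mathbf 1$ is the all-ones vector. A vector $x\in\mathbb R^{qm}$ has blocks $x^{(1)},\dots,x^{(q)}\in\mathbb R^m$. The matrices $A$ and $B$ are defined by $Ax=(x^{(2)},\dots,x^{(q)},0)$ and $Bu=(0,\dots,0,u)$. For $\gamma>0$, let
$$\|x\|_\gamma=\max_{1\le k\le q}\gamma^{q-k}\|x^{(k)}\|.$$
This norm is nondecreasing in $\gamma$, and $\|Ax\|_\gamma\le\gamma\|x\|_\gamma$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $q$.

**Definition 1.** Let $\theta>0$. A *window* is a compact interval $I\subset[0,\infty)$ of length at most $2q/\theta$, together with nodes $\min I=\sigma_1<\dots<\sigma_q$ in $I$ such that $\sigma_{r+1}-\sigma_r\ge1/\theta$.

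**Lemma 1.** *Let $\dot z=Az+f$ on a window $I$, with $f$ bounded and measurable. Set*
$$G=\theta^{q-1}\max_r\|z^{(1)}(\sigma_r)\|+\sum_{k<q}\theta^{q-k-1}\sup_I\|f^{(k)}\|.$$

*(i) For every unit vector $a\in\mathbb R^m$ there is $t_a\in I$ with $|a^Tz^{(q)}(t_a)|\lesssim G$.*

*(ii) $\sup_I\|z\|_\theta\lesssim G+\sup_I\|z^{(q)}\|$.*

*(iii) $\sup_I\|z\|_\theta\lesssim\theta^{q-1}\max_r\|z^{(1)}(\sigma_r)\|+\theta^{-1}\sup_I\|f\|_\theta$.*

**Proof.** Replacing $z^{(k)}(t)$ by $\theta^{q-k}z^{(k)}(t/\theta)$, we may assume $\theta=1$. Define $\bar z^{(q)}=z^{(q)}$ and
$$\bar z^{(k)}(t)=z^{(k)}(\sigma_1)+\int_{\sigma_1}^t\bar z^{(k+1)}(s)\,ds,\qquad k<q.$$
Descending induction on $k$ gives $\sup_I\|z^{(k)}-\bar z^{(k)}\|\lesssim G$.

The scalar function $Y=a^T\bar z^{(1)}$ is of class $C^{q-1}$, its derivative of order $k-1$ is $a^T\bar z^{(k)}$, and $|Y(\sigma_r)|\lesssim G$. Since the nodes are at least $1$ apart, the divided difference $Y[\sigma_1,\dots,\sigma_k]$ is $O(G)$. By the mean value theorem for divided differences, $a^T\bar z^{(k)}$ is $O(G)$ at some point of $I$. The same then holds for $a^Tz^{(k)}$. The case $k=q$ is (i).

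Integrating from that point and maximizing over $a$ gives
$$\sup_I\|z^{(k)}\|\lesssim G+\sup_I\|z^{(k+1)}\|\quad(k<q),\qquad \sup_I\|z^{(q)}\|\lesssim G+\sup_I\|f^{(q)}\|.$$
These inequalities imply (ii) and (iii). ∎

The quantity $G$ does not involve $f^{(q)}$, which is where the unknown input of a neighbor will appear.

## 3. Problem statement

### 3.1 Dynamical model of the agents

As in [1], the leader $0$ and the followers $1,\dots,N$ obey
$$\dot x_i=Ax_i+\varphi(t,x_i)+Bu_i+\varepsilon_i,\qquad y_i=x_i^{(1)}+w_i,\qquad u_0=0.\tag{2}$$
An unknown leader input can be included in $\varepsilon_0^{(q)}$. The tracking errors are $e_i=x_i-x_0$.

**Assumption 1.** The $k$-th block of $\varphi$ depends only on $t,x^{(1)},\dots,x^{(k)}$. The map $\varphi$ is measurable in $t$ and $L$-Lipschitz in $x$, with $L>0$, and $\varphi(\cdot,0)$ is locally bounded.

**Assumption 2.** The disturbances are measurable, and $\|\varepsilon_i^{(k)}(t)\|\le\delta_\varepsilon^k$ and $\|w_i(t)\|\le\delta_w$ for all $i,k,t$.

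Recall that $\ell=\max(L,L^{1/q})$. By triangularity, the Lipschitz constant of $\varphi$ for $\|\cdot\|_\gamma$ is at most $\sqrt q\,L\max(1,\gamma^{1-q})$. Hence
$$\|\varphi(t,x)-\varphi(t,x')\|_\gamma\le\sqrt q\,\ell\,\|x-x'\|_\gamma\qquad\text{for all }\gamma\ge\ell.\tag{3}$$

**Definition 2.** *Exponential practical consensus* holds if every $\|e_i(t)\|$ is bounded by a decaying exponential plus a constant.

### 3.2 Communication constraints

Let $\mathcal N_i\subset\{0,\dots,N\}\setminus\{i\}$ be the set of neighbors of follower $i$. For each $j\in\mathcal N_i\cup\{i\}$, agent $i$ receives $y_j$ at instants $t_k^{i,j}\to\infty$ such that
$$0\le t_0^{i,j}<\tau_M,\qquad 0<t_{k+1}^{i,j}-t_k^{i,j}<\tau_M.$$
These sequences are otherwise arbitrary, and nothing else is transmitted. A *protocol* is a deterministic rule that makes each $u_i$ a causal function of the samples received by agent $i$.

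**Assumption 3.** In the graph with edges $j\to i$ for $j\in\mathcal N_i$, every follower can be reached from the leader.

We write $d_i$ for the length of a shortest path from $0$ to $i$, and $D=\max_id_i$.

## 4. Main result

### 4.1 Consensus protocol

The estimators rely on the following fact.

**Lemma 2.** *There is $c_0\ge1$, depending only on $q$, such that the following holds when $\theta\ge c_0\ell$. For every window $I$, every bounded measurable $v$ and all $Y_1,\dots,Y_q\in\mathbb R^m$, the problem*
$$\dot{\hat x}=A\hat x+\varphi(t,\hat x)+Bv,\qquad \hat x^{(1)}(\sigma_r)=Y_r\quad(r=1,\dots,q)\tag{4}$$
*has exactly one solution on $I$.*

**Proof.** For a continuous $X:I\to\mathbb R^{qm}$, let $\mathcal TX$ solve (4) with $\varphi(t,X(t))$ in place of $\varphi(t,\hat x)$. This linear problem has a unique solution by Lagrange interpolation, because the first blocks of the solutions of $\dot x=Ax$ are exactly the polynomials of degree less than $q$. By Lemma 1(iii) and (3),
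$$\sup_I\|\mathcal TX-\mathcal TX'\|_\theta\lesssim\frac\ell\theta\sup_I\|X-X'\|_\theta.$$
So $\mathcal T$ is a contraction when $c_0$ is large. ∎

The protocol has two parameters $\lambda,\theta>0$, with $c_0\ell\le\theta\le1/\tau_M$. It also has weights $p_{ij}\ge0$ that vanish for $j\notin\mathcal N_i$ and satisfy $\sum_{j=0}^Np_{ij}=1$. Let $P=(p_{ij})_{1\le i,j\le N}$, so that the column of the leader is omitted.

*Retained samples.* From each sequence $(t_k^{i,j})_k$, agent $i$ retains the first instant. It then repeatedly retains the first instant that comes at least $1/\theta$ after the last retained one. The gaps between retained instants lie in $[1/\theta,2/\theta)$, and $q$ retained samples are available before time $2q/\theta$.

*Estimators.* The estimate $\hat x_{i,j}(t)$ is the value at $t$ of the solution of (4) through the last $q$ retained samples of $y_j$. The model input is $v=u_i$ if $j=i$, and $v=0$ otherwise. The interval from the oldest of these samples to $t$ is a window contained in $J_t=[t-2q/\theta,\,t]$.

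*Control.* Let $u_i=0$ for $t<2q/\theta$, and afterwards
$$u_i=\theta S\Big(\sum_{j\in\mathcal N_i}p_{ij}\hat x_{i,j}-\hat x_{i,i}\Big),\qquad Sx=\sum_{k=1}^q\binom{q-1}{k-1}\lambda^{q-k}x^{(k)}.\tag{5}$$

**Remark 1.** Between retained instants the closed loop is a globally Lipschitz differential equation. At these instants an estimate is reset using past data. Solutions therefore exist for all time and are unique. Unlike in [1], the input is only piecewise continuous, and each reset requires solving (4). The iteration in Lemma 2 does this with geometric convergence.

### 4.2 Convergence result

The perturbations and the initial errors are measured by
$$\delta=\theta^q\delta_w+\sum_{k=1}^q\theta^{q-k}\delta_\varepsilon^k,\qquad E_0=\max_j\|e_j(0)\|_\lambda.$$

**Theorem 1.** *There is a constant $c\ge c_0$, depending only on $q$, with the following property. Let Assumptions 1–3 hold, and suppose that*
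$$\lambda\ge c\ell,\qquad\theta\ge c\lambda,\qquad\tau_M\le1/\theta.\tag{6}$$
*Set $\kappa=1+c\lambda/\theta$. If $\kappa\rho(P)<1$, then protocol (5) ensures, for all $t\ge0$ and $i=1,\dots,N$,*
$$\|e_i(t)\|_\lambda\le c\,g_i\,E_0\,e^{-\lambda t/2}+c\,(g_i-1)\frac\delta\lambda,\tag{7}$$
*where $g=\mathbf 1+(\kappa-1)(I-\kappa P)^{-1}\mathbf 1$.*

If $p_{ij}>0$ only when $d_j=d_i-1$, then $P$ is nilpotent and $g_i=\kappa^{d_i}$. Such *shortest-path weights* exist by Assumption 3. Taking $\lambda=c\ell$ and $\theta=1/\tau_M$ gives the following.

**Corollary 1.** *Let Assumptions 1–3 hold, and let $\tau_M\le1/(c^2\ell)$. With these weights and parameters, exponential practical consensus holds for every graph and every $N$, and*
$$\limsup_{t\to\infty}\|e_i(t)\|_\lambda\le\frac{e^{c^2\ell\tau_Md_i}-1}{\ell}\,\delta.$$

**Remark 2 (comparison with [1] for equal weights).** Let $\mathcal H$ be the graph Laplacian with the row and column of the leader removed, and let $\Lambda=\operatorname{diag}(|\mathcal N_i|)$. Theorem 1 of [1] uses a positive diagonal matrix $\Omega$ for which $\Omega\mathcal H+\mathcal H^T\Omega$ has smallest eigenvalue $\varrho>0$. Put
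$$\mu=\|\Lambda\|\max(1,\|\Omega\|/\varrho).$$
The hypotheses of that theorem imply $\lambda\ge\max(1,L)\ge\ell$, $\theta\ge36\lambda\mu^2(N+1)^3$ and $\tau_M<1/(\theta\mu(N+1)^{3/2})$. Together these give (1).

Equal weights give $P=I-\Lambda^{-1}\mathcal H$. A nonnegative unit Perron vector $v$ of $P$ satisfies
$$\varrho/2\le v^T\Omega\mathcal Hv=(1-\rho(P))\,v^T\Omega\Lambda v,$$
so $1-\rho(P)\ge1/(2\mu)$. The condition $\kappa\rho(P)<1$ holds whenever $\kappa-1\le1-\rho(P)$. Theorem 1 therefore applies as soon as $\tau_M\le1/(2c^2\ell\mu)$.

The error bound improves as well. The vector $\chi=(I-P)^{-1}\mathbf 1$ satisfies $\varrho\|\chi\|^2/2\le\chi^T\Omega\Lambda\mathbf 1$, so $(I-P)^{-1}$ has maximum row sum at most $2\mu\sqrt N$. A Neumann series then gives $g_i-1\le4(\kappa-1)\mu\sqrt N$ whenever the right side is at most $1$. At the ratio $\theta/\lambda$ prescribed in [1], and for large $N$, the coefficient of $\delta/\lambda$ in (7) is thus $O(N^{-5/2})$. The corresponding disturbance coefficient in [1] is at least $16N$.

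**Remark 3.** On a known tree, one could also cascade single-follower designs. That argument does not cover cycles, and it does not by itself give an amplification per hop that tends to $1$ as $\tau_M\to0$. The factor $\kappa$ provides both.

**Proof of Theorem 1.** Step 1 bounds the estimation errors, Step 2 derives two differential inequalities for each agent, and Step 3 concludes by comparison.

Put $\eta=\lambda/\theta$, so that $\ell/\theta\le\eta\le1/c$. The implied constants and the constants $c_1,c_2,c_3$ do not depend on $c$, which is taken large in terms of them. We repeatedly use (3) and
$$\|\varepsilon_j\|_\lambda\le\|\varepsilon_j\|_\theta\le\delta,\qquad\theta^q\|w_j\|\le\delta,\qquad\|Sx\|\lesssim\|x\|_\lambda,\qquad SB=I_m.$$

*Step 1. Estimation errors.* Let $\hat x$ solve (4) on a window $I$, with $Y_r=y_j(\sigma_r)$. In this step $u_j$ may be any bounded measurable input.

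*Step 1.1. Constant input mismatch.* Suppose that $u_j-v$ equals a constant $\bar u$ on $I$. Let
$$\psi(t)=\frac1{q!}\prod_{r=1}^q(t-\sigma_r),\qquad \Psi^{(k)}=\frac{d^{k-1}\psi}{dt^{k-1}}\,\bar u.$$
Then $\dot\Psi=A\Psi+B\bar u$ and $\|\Psi\|_\theta\lesssim\|\bar u\|/\theta$ on $I$. The function $z=x_j-\hat x-\Psi$ satisfies $z^{(1)}(\sigma_r)=-w_j(\sigma_r)$ and $\dot z=Az+f$, with
$$\|f\|_\theta\lesssim\ell\big(\|z\|_\theta+\|\bar u\|/\theta\big)+\delta.$$
Apply Lemma 1(iii) and absorb the term $O(\eta)\sup_I\|z\|_\theta$. This gives
$$\sup_I\|x_j-\hat x-\Psi\|_\theta\le\frac{c_1}\theta\big(\delta+\eta\|\bar u\|\big).\tag{8}$$
In particular, the case $\bar u=0$ gives $\|\hat x_{i,i}-x_i\|_\lambda\le c_1\delta/\theta$.

*Step 1.2. Unknown input.* Suppose that $v=0$. We show that
$$\sup_I\|S(\hat x-x_0)\|\le\sup_I\|Se_j\|+O\Big(\eta\sup_I\|e_j\|_\lambda+\frac\delta\theta\Big).\tag{9}$$
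Put $\zeta=\hat x-x_0$ and $z=\hat x-x_j=\zeta-e_j$, and let
$$Z=\sup_I\|\zeta\|_\lambda,\qquad E=\sup_I\|e_j\|_\lambda,\qquad R=\eta(Z+E)+\delta/\theta.$$

Apply Lemma 1 to $z$, with $f=\varphi(t,\hat x)-\varphi(t,x_j)-\varepsilon_j-Bu_j$. The input $u_j$ does not enter $G$. By (3) and Lemma 1(ii),
$$G\lesssim\delta/\theta+\eta\sup_I\|z\|_\theta\lesssim\delta/\theta+\eta(G+Z+E).$$
Hence $G\lesssim R$. For $k<q$ it follows that, on $I$,
$$\lambda^{q-k}\|z^{(k)}\|\le\eta\|z\|_\theta\lesssim R.$$
Neither $\hat x$ nor $x_0$ has an input, so $\|\dot\zeta\|_\lambda\lesssim\lambda Z+\delta$. Therefore $\|\zeta(t)-\zeta(t')\|_\lambda\lesssim R$ for all $t,t'\in I$.

Fix a unit vector $a$, and take $t_a$ from Lemma 1(i). Writing $\zeta(t)-e_j(t_a)=\zeta(t)-\zeta(t_a)+z(t_a)$, we obtain
$$\lambda^{q-k}\big|a^T\big(\zeta^{(k)}(t)-e_j^{(k)}(t_a)\big)\big|\lesssim R\qquad(t\in I,\ 1\le k\le q).\tag{10}$$
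Maximizing over $a$, $t$ and $k$ gives $Z\le E+O(R)$. Hence $Z\lesssim E+\delta/\theta$ and $R\lesssim\eta E+\delta/\theta$. Since $t_a$ is the same for all $k$, (10) also gives
$$a^TS\zeta(t)\le\|Se_j(t_a)\|+O(R).$$
Maximizing over $a$ and $t$ proves (9).

*Step 2. Differential inequalities.* In Steps 2 and 3 we assume only that all followers apply (5) from some time $T\ge2q/\theta$ on, and that their earlier inputs are bounded.

Let $s_i=Se_i$ and $\xi_i=(\lambda^{q-k}e_i^{(k)})_{k<q}$. Let $F$ be the companion matrix of $(X+1)^{q-1}$. Eliminating $e_i^{(q)}$ in favor of $s_i$ gives
$$\dot\xi_i=\lambda(F\otimes I_m)\xi_i+\lambda(0,\dots,0,s_i)+r_i,\qquad\|r_i\|\lesssim\ell\|e_i\|_\lambda+\eta\delta.$$
The factor $\eta$ appears because $\lambda^{q-k}\le\eta\,\theta^{q-k}$ for $k<q$.

Since $F+\frac34I$ is Hurwitz, we can fix $Q>0$, depending only on $q$, with $F^TQ+QF\le-\frac32Q$ and $\|Q\|^{1/2}\le\frac1{16}$. Define
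$$W_i=\big(\xi_i^T(Q\otimes I_m)\xi_i\big)^{1/2},\qquad V_i=\max(\|s_i\|,W_i),$$
with $W_i=0$ if $q=1$. Then $V_i\lesssim\|e_i\|_\lambda\lesssim V_i$ and $V_0=0$. Since $\ell\le\lambda/c$, almost everywhere
$$\dot W_i\le-\tfrac34\lambda W_i+\tfrac18\lambda V_i+c_2\eta\delta.\tag{11}$$

Next, $\|\dot s_i-u_i\|\lesssim\lambda V_i+\delta$. For $t\ge T$, the control (5) reads
$$u_i=-\theta s_i+\theta\sum_jp_{ij}S(\hat x_{i,j}-x_0)-\theta S(\hat x_{i,i}-x_i).$$
By (8) and (9), after enlarging $c_2$, for almost every $t\ge T$,
$$\frac d{dt}\|s_i\|\le-\theta\|s_i\|+\theta(1+c_2\eta)\sum_jp_{ij}\sup_{J_t}V_j+c_2\lambda V_i+c_2\delta.\tag{12}$$

*Step 3. Comparison.* Set $g_0=1$. The matrix $(I-\kappa P)^{-1}=\sum_{n\ge0}(\kappa P)^n$ is entrywise at least $I$. The definition of $g$ thus gives, for $i\ge1$,
$$g_i\ge\kappa,\qquad\sum_{j=0}^Np_{ij}g_j=g_i/\kappa.$$
Also $1/\kappa\le1-c\eta/2$, because $c\eta\le1$.

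Take any $M>\max_j\sup_{J_T}V_j$, and define
$$b_i(t)=g_iMe^{-\lambda(t-T)/2}+(g_i-1)\delta/\lambda,\qquad i=0,\dots,N.$$
These functions satisfy $\dot b_i\ge-\frac\lambda2b_i$ and $\sup_{J_t}b_i\le e^{q\eta}b_i(t)$. For $i\ge1$ they also satisfy
$$\lambda b_i\ge c\eta\delta,\qquad\sum_jp_{ij}b_j=\frac{b_i}\kappa-\Big(1-\frac1\kappa\Big)\frac\delta\lambda\le\Big(1-\frac{c\eta}2\Big)b_i-\frac{c\delta}{2\theta}.\tag{13}$$

On $J_T$ we have $V_j<b_j$ for all $j$. Suppose that equality first occurs, for some $j$, at a time $t^*>T$. Choose $c_3$ such that $(1+c_2\eta)e^{q\eta}\le1+c_3\eta$ for all $\eta\in[0,1]$, and require
$$c\ge\max\big(8c_2,\;2(c_2+c_3+1)\big).$$
Almost everywhere on $[T,t^*]$, inequalities (11)–(13) give
$$\dot W_i\le-\tfrac34\lambda W_i+\tfrac14\lambda b_i$$
and
$$\frac d{dt}\|s_i\|\le-\theta\|s_i\|+\Big(\theta+\big(c_2+c_3-\tfrac c2\big)\lambda\Big)b_i+\big(c_2-\tfrac c2\big)\delta\le-\theta\|s_i\|+(\theta-\lambda)b_i.$$
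Consequently
$$\frac d{dt}(b_i-W_i)\ge-\tfrac34\lambda(b_i-W_i),\qquad\frac d{dt}(b_i-\|s_i\|)\ge-\theta(b_i-\|s_i\|).$$
Both differences are positive at $T$, so they are positive at $t^*$ for every follower. This is a contradiction. Letting $M$ decrease to its lower bound, we get, for $t\ge T-2q/\theta$,
$$\|e_i(t)\|_\lambda\lesssim g_i\,e^{-\lambda(t-T)/2}\max_j\sup_{J_T}\|e_j\|_\lambda+(g_i-1)\frac\delta\lambda.\tag{14}$$

Finally, take $T=2q/\theta$. The inputs vanish before $T$, so Grönwall's lemma gives $\sup_{J_T}\|e_j\|_\lambda\lesssim E_0+\delta/\theta$. Moreover $e^{\lambda T/2}\le e^q$. Since $g_i-1\ge g_i(1-1/\kappa)\ge g_i\eta$, we also have $g_i\delta/\theta\le(g_i-1)\delta/\lambda$. Thus (14) implies (7) for $c$ large. ∎

### 4.3 Unknown topology

Corollary 1, like the tuning in [1], uses knowledge of the graph. We now replace it by a known number $\bar\delta>0$ with $\bar\delta\ge\delta$. An agent that has found a route to the leader announces this by a short input pulse, which the agents receiving its output can detect.

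At each retained instant $\sigma$ after the $q$-th, agent $i$ computes the innovation
$$\iota_{ij}(\sigma)=y_j(\sigma)-\hat x_{i,j}^{(1)}(\sigma^-),\qquad j\in\mathcal N_i.$$
Fix a unit vector $a\in\mathbb R^m$. We may assume that the constant of Theorem 1 satisfies $c\ge2(c_1+1)$. Each follower applies the following rules.

1. If $0\in\mathcal N_i$, set $T_i=0$ and take the leader as parent. Otherwise, let $T_i$ be the first instant at which $\theta^q\|\iota_{ij}\|>c\bar\delta$ for some $j\in\mathcal N_i$, and take one such $j$ as parent.
2. Apply $u_i=0$ until $T_i+1/\theta$. Then apply the pulse $u_i=4c\bar\delta a$ until $T_i+(2q+3)/\theta$.
3. From then on, apply (5) with weight $1$ on the parent.

**Theorem 2.** *Under Assumptions 1–3 and condition (6), these rules ensure, for all $t\ge0$ and $i=1,\dots,N$,*
$$\|e_i(t)\|_\lambda\le c_4^D\Big(E_0+\frac{\bar\delta}\theta\Big)e^{-\lambda t/2}+c\big(\kappa^{(2q+3)d_i}-1\big)\frac\delta\lambda,$$
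*where $c_4$ depends only on $q$. In particular, the choice $\lambda=c\ell$, $\theta=c^2\ell$ gives one protocol that achieves exponential practical consensus on every graph satisfying Assumption 3, of any size, whenever $\tau_M\le1/(c^2\ell)$.*

**Remark 4.** The asymptotic bound involves the true perturbation level $\delta$, so overestimating it affects only the transient term. Without perturbations, any $\bar\delta>0$ gives exact exponential consensus.

**Proof.** *Step 1. Detection.* Suppose that $u_j$ equals a constant $\bar u$ over an interval spanned by $q+1$ consecutive retained instants, the last of which is $\sigma$. This interval is a window, with the first $q$ instants as nodes, and $\psi(\sigma)\ge\theta^{-q}$. By (8) and the noise bound,
$$\theta^q\|\iota_{ij}(\sigma)-\psi(\sigma)\bar u\|\le(c_1+1)(\delta+\eta\|\bar u\|)\le\tfrac12c\bar\delta+\tfrac12\|\bar u\|.$$
So $\theta^q\|\iota_{ij}(\sigma)\|$ is at most $\frac12c\bar\delta$ if $\bar u=0$, and at least $\frac32c\bar\delta$ if $\bar u=4c\bar\delta a$.

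*Step 2. The parents form a tree.* The pulse of agent $j$ lasts $(2q+2)/\theta$. It therefore covers $q+1$ consecutive retained instants on each edge leaving $j$. By Step 1, $T_i\le T_j+(2q+3)/\theta$ for every follower $j\in\mathcal N_i$. Induction along a shortest path gives
$$T_i\le(2q+3)(d_i-1)/\theta.$$

Conversely, suppose that $i$ chooses a follower $j$ as parent. By Step 1, $u_j$ does not vanish throughout $[0,T_i)$, so $T_i\ge T_j+1/\theta$. The parent relation thus has no cycle and defines a tree rooted at the leader. The depth $d_i'$ of agent $i$ in this tree satisfies
$$d_i'\le1+\theta T_i\le(2q+3)d_i.$$

*Step 3. Convergence.* From $T=(2q+3)D/\theta$ on, every follower applies (5) with the weights of this tree. Hence (14) holds with $g_i=\kappa^{d_i'}$.

It remains to bound $\mathcal E(t)=\max_j\sup_{[0,t]}\|e_j\|_\lambda$ at $t=T$. By (8) and (9), $\|u_i(t)\|\lesssim\theta\mathcal E(t)+c\bar\delta$ at all times. The same bound then holds for $\|\dot e_i(t)\|_\lambda$. Grönwall's lemma gives
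$$\mathcal E(T)\le e^{O(D)}(E_0+c\bar\delta/\theta).$$
Since $\kappa\le2$ and $\lambda T\le(2q+3)D$, the stated estimate follows both for $t\le T$ and for $t\ge T$. ∎

### 4.4 Optimality

In parts (a) and (b) below, the protocol may be nonlinear and may depend on $\varphi$, on the graph and on all sampling instants.

**Theorem 3.** *Fix $L>0$ and a graph satisfying Assumption 3.*

*(a) Let $q\ge2$. Suppose that $\tau_M>3qL^{-1/q}$, or that $m\ge2$ and $\tau_M>4\pi/L$. Then there are a linear $\varphi$ satisfying Assumption 1 and admissible sampling instants with the following property. For every protocol and every follower $i$, some initial condition makes $e_i$ unbounded, without any noise or disturbance.*

*(b) Let $\varphi(t,x)=Lx$ and $0<\tau<\tau_M$. There are admissible sampling instants with the following property. For every protocol and every follower $i$, some disturbance $\varepsilon_0^{(q)}$ bounded by $\delta_\varepsilon^q$, acting alone, gives*
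$$\limsup_{t\to\infty}\|e_i^{(q)}(t)\|\ge\frac{e^{L\tau d_i}-1}{L}\,\delta_\varepsilon^q.$$

*(c) Let $q=m=1$ and $\varphi(t,x)=Lx$. Suppose that, without perturbations, protocol (5) drives all errors to zero for all initial conditions and all admissible sampling instants. Then $e^{L/\theta}\rho(P)<1$.*

**Remark 5.** Let $q\ge2$, and suppose that $m\ge2$ or $L\le1$. By Corollary 1 and part (a), the supremum of the values of $\tau_M$ for which the problem is solvable throughout the class lies between $1/(c^2\ell)$ and $7q/\ell$, on every graph.

For $L\ge1$ and disturbances on the last block only, we have $\ell=L$ and $\delta=\delta_\varepsilon^q$. Part (b) then matches Corollary 1 up to the constant in the exponent. Part (c) shows that the spectral condition of Theorem 1 cannot be dropped, and that it has the right order for $q=1$.

**Proof.** (a) Take $\varphi(t,x)=\frac L2x+B\Gamma x$ with $\|\Gamma\|\le L/2$. If $\dot{\tilde x}=(A+B\Gamma)\tilde x$, then $x=e^{Lt/2}\tilde x$ is a leader trajectory.

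In the first case, let $\Gamma x=-\frac L2x^{(1)}$ and $\nu=(L/2)^{1/q}e^{\mathrm i\pi/q}$. For a unit vector $a$, there is a solution with $\tilde x^{(1)}=\operatorname{Im}(e^{\nu t})\,a$. This block vanishes at the multiples of $\tau=\pi/\operatorname{Im}\nu$. Since $\sin(\pi/q)\ge2/q$, we have $\tau\le3qL^{-1/q}$. Also $\operatorname{Re}\nu\ge0$.

In the second case, identify a coordinate plane of $\mathbb R^m$ with $\mathbb C$. Let $\Gamma x$ be $\mathrm iL/2$ times the projection of $x^{(q)}$ on this plane. Since $q\ge2$, there is a solution with $\tilde x^{(1)}=e^{\mathrm iLt/2}-1$. This block vanishes at the multiples of $\tau=4\pi/L$.

In both cases $x$ is unbounded. Sample all outputs at the multiples of $\tau$. The leader trajectories $x$ and $0$ produce the same samples, hence the same follower trajectories. So $e_i$ is unbounded for at least one of the two.

(b) Choose $\tau'\in(\tau,\tau_M)$. For all receivers, sample $y_j$ at the nonnegative instants of $d_j\tau+\tau'\mathbb Z$. Let $T$ be a nonnegative multiple of $\tau'$, and let $a$ be a unit vector. Compare two evolutions that agree up to $T$ and have $\varepsilon_0^{(q)}=\pm\delta_\varepsilon^qa$ afterwards.

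Call a sample of $y_j$ *early* if it is taken no later than $T+d_j\tau$. For $j\in\mathcal N_i\cup\{i\}$ we have $d_i\le d_j+1$, and so
$$T+d_i\tau<T+d_j\tau+\tau'.$$
Thus each follower $i$ receives only early samples up to time $T+d_i\tau$. The early samples of the leader agree in the two evolutions. By induction in chronological order, all early samples agree, and so do the two values of $x_i(T+d_i\tau)$.

At that time the two values of $x_0^{(q)}$ are at distance $2\delta_\varepsilon^q(e^{L\tau d_i}-1)/L$. For one of the two signs, $\|e_i^{(q)}\|$ is at least half of this distance. Repeating this choice on infinitely many successive disjoint intervals proves the claim.

(c) Sample all outputs at the multiples of a common period. The retained instants are then the multiples of some $h\ge1/\theta$. Let $\mathbf e=(e_1,\dots,e_N)^T$. Once the control is active, on an interval $[\sigma,\sigma+h)$ between retained instants,
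$$\dot{\mathbf e}=(L-\theta)\mathbf e+\theta e^{L(t-\sigma)}P\,\mathbf e(\sigma).$$
If $\mathbf e(0)$ is a Perron vector of $P$, then $\mathbf e(t)$ remains a positive multiple of it. Each full interval multiplies it by
$$e^{Lh}\big(e^{-\theta h}+(1-e^{-\theta h})\rho(P)\big)\ge e^{L/\theta}\rho(P),$$
where we used $\rho(P)\le1$. Convergence requires this multiplier to be less than $1$. ∎

## 5. Example

Consider first the ten-follower network simulated in [1]. Its edges are $0\to3$, $0\to5$, $3\to4$, $5\to4$, $5\to6$, $5\to9$, $9\to8$, $9\to10$ and $10\to4$, together with the cycles $3\to2\to1\to3$ and $6\to7\to8\to6$. Agent $4$ has three neighbors, so the network factor in (1) is at least $3^3\cdot11^{9/2}>10^6$.

With equal weights, the products of the weights along the two cycles are $1/2$ and $1/4$, so $\rho(P)=2^{-1/3}$. Since $\frac54\,2^{-1/3}<1$, Theorem 1 applies for $\tau_M\le1/(4c^2\ell)$. The network factor is thus $4$. Corollary 1 and Theorem 2 reduce it to $1$.

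Consider next the chain $0\to1\leftrightarrow2\leftrightarrow\dots\leftrightarrow N$. With equal weights, $P$ has the positive eigenvector $\big(\sin\frac{\pi i}{2N}\big)_i$, so $\rho(P)=\cos\frac\pi{2N}$. Remark 2 then gives $\mu\ge4N^2/\pi^2$. For fixed agent dynamics, the guaranteed sampling periods scale as follows.

| Result | Information used besides the agent model | Admissible $\tau_M$ |
|---|---|---|
| Theorem 1 of [1] | $N$ and Laplacian data | $O(N^{-21/2})$ |
| Theorem 1, equal weights | a bound on $\rho(P)$ | order $N^{-2}$ |
| Corollary 1 | a neighbor closer to the leader | independent of $N$ |
| Theorem 2 | a bound on the perturbations | independent of $N$ |

On this chain, Corollary 1 with $\tau_M=1/(c^2\ell N)$ bounds the asymptotic gain from $\delta_\varepsilon^q$ to every tracking error by $(e-1)/\ell$, uniformly in $N$. By Theorem 3(b), when $\varphi(t,x)=Lx$ no protocol has a gain bounded uniformly in $N$ unless $N\tau_M$ stays bounded.

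## 6. Conclusion

For triangular Lipschitz agents that exchange only sampled outputs, the sampling rate needed for leader-following consensus is set by the agent dynamics alone. The network affects the achievable accuracy, through the product of the sampling period and the distance to the leader.

Three points are not settled here. The constant $c$ has not been optimized. For scalar outputs and large $L$, the sufficient order $L^{-1}$ does not match the obstruction of order $L^{-1/q}$. Finally, we do not know whether Theorem 2 holds without a known bound on the perturbations.

## References

[1] T. Ménard, S. A. Ajwad, E. Moulay, P. Coirault, M. Defoort. Leader-following consensus for multi-agent systems with nonlinear dynamics subject to additive bounded disturbances and asynchronously sampled outputs. *Automatica* 121, 2020. Long version: arXiv:2007.00921.

[2] S. A. Ajwad et al. Observer based leader-following consensus of second-order multi-agent systems with nonuniform sampled position data. *J. Franklin Inst.* 356, 2019.

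[3] F. Chen, H. Yu, X. Xia. Output consensus of multi-agent systems with delayed and sampled-data. *IET Control Theory Appl.* 11:632–639, 2017.

[4] Y. Li, S. X. Ding, G. Liu, C. Hua. Sampled-data-based distributed output feedback leader-following consensus for time-delay multiagent systems. *IEEE Trans. Automat. Control* 69:582–589, 2024.

[5] A. A. Stoorvogel, A. Saberi, D. Nojavanzadeh. Scale-free δ-level coherent output synchronization of multi-agent systems with adaptive protocols and bounded disturbances. arXiv:2602.10523, 2026.

[6] A. Mitra, S. Sundaram. Distributed observers for LTI systems. arXiv:1608.01429, 2016.

[7] A. Mitra, J. A. Richards, S. Bagchi, S. Sundaram. Distributed state estimation over time-varying graphs: exploiting the age-of-information. arXiv:2001.07006, 2020.

[8] Y. Chen, T. Liu, J. Huang. Leader-following consensus over jointly connected switching networks is achievable for exponentially unstable linear systems. arXiv:2602.07975, 2026.

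[9] P. E. Moraal, J. W. Grizzle. Observer design for nonlinear systems with discrete-time measurements. *IEEE Trans. Automat. Control* 40:395–404, 1995.

[10] C. de la Vallée Poussin. Sur l'équation différentielle linéaire du second ordre. Détermination d'une intégrale par deux valeurs assignées. Extension aux équations d'ordre $n$. *J. Math. Pures Appl.* 8:125–144, 1929.

[11] L. Cheng, Z.-G. Hou, M. Tan. Reaching a consensus in networks of high-order integral agents under switching directed topology. arXiv:1304.3972, 2013.

[12] L. Moreau. Stability of continuous-time distributed consensus algorithms. *Proc. 43rd IEEE Conf. Decision and Control*, 2004.

[13] A. Segall. Distributed network protocols. *IEEE Trans. Inform. Theory* 29:23–35, 1983.

[14] H. S. Witsenhausen. A counterexample in stochastic optimum control. *SIAM J. Control* 6:131–147, 1968.

[15] R. E. Kalman, Y. C. Ho, K. S. Narendra. Controllability of linear dynamical systems. *Contrib. Differential Equations* 1:189–213, 1963.
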